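\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par}
\newcommand{\lo}{\underline}
\newcommand{\hi}{\overline}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\title{Algorithmic Attention and Content Creation:\\ A Short Proof of the Optimal Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Li and Preuss (2026) characterize the recommendation algorithm that maximizes a platform's advertising revenue when creators and viewers are privately informed and attention is cheap. This note gives a simpler, self-contained proof. One inequality bounds the profit of every feasible algorithm by a type-by-type maximum, and the proposed algorithm attains the bound. The randomization argument at the center of the original proof is not needed. Neither are the two regularity assumptions that support it, so the theorem holds for every creator utility in the model. The same inequality yields the viewer-optimal allocation.
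\end{abstract}

\section{Introduction}

A social media platform can sell a viewer's attention to advertisers, or it can give that attention to a creator as a reward for good content. \citet{CLP}, henceforth CLP, study this choice as a screening problem with private information on both sides. Their main result, Proposition~2, describes the optimal algorithm when the cost of attention is small. The least able creators are never shown. Exposure then jumps to a positive level, later spreads beyond the creator's own category, and finally covers all viewers. Each of these stages begins at a higher ability than under complete information.

The problem is difficult because profit depends on a product: a creator's quality times the value of his audience. Myerson's formula evaluates expected quality, but not this product. The formula suffices if every active creator reaches his whole category, since the value of the audience is then a constant. The task is therefore to rule out \emph{partial audiences}.

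CLP do so by modifying an arbitrary algorithm three times. They first exclude creators with negative virtual ability. They next round small audiences up or down using a common random threshold, show that profit weakly rises in expectation, and select a good realization. They finally complete the remaining partial audiences. Completing an audience is sure to pay only if quality is bounded away from zero, and the rounding step supplies that bound. The rounding step in turn requires two regularity assumptions.

I bound profit directly instead. Each missing viewer costs the platform at least a fixed multiple of the creator's utility from exposure. The gain in Myerson's formula is also a multiple of that utility, so gain and loss combine into one coefficient. If the coefficient is nonpositive, an empty audience does at least as well. If it is positive, a full audience does. This comparison works however small the original audience is, so no rounding is needed.

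The argument proves all of CLP's Proposition~2 without either regularity assumption. It also shows that optimal exposure is unique almost everywhere. I prove the complete-information benchmark as well, because the theorem refers to its cutoffs. No result of CLP is assumed.

\paragraph{Contribution to Literature}
The model, the optimal algorithms, and the plan of solving a relaxation and verifying feasibility are due to CLP.\footnote{Earlier drafts of CLP circulated from 2025. All numbering and comparisons here refer to the September 2026 arXiv version. Its proof of Proposition~2 imports the three modifications from the proof of its Proposition~6.} I also take three ingredients from their proof: dividing abilities at the zero of the virtual type, bounding quality below by that ability times the creator's utility, and bounding each viewer's weight below by the lowest virtual value. The contribution is Lemma~\ref{lem:key}, which combines these ingredients in a pointwise inequality.

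The remaining tools are classical. Lemma~\ref{lem:choice} is the monotonicity argument of \citet{Topkis}. Lemma~\ref{lem:IC} is the envelope and virtual-surplus calculation of \citet{MussaRosen} and \citet{Myerson}, proved by convexity as in \citet{Rochet}. Related screening models include the matching markets of \citet{GomesPavan}, the ad-supported platform of \citet{IJK}, and the two-sided quality menus of \citet{LMX}. Those models use monetary transfers, and I use none of their results.

\paragraph{Organization}
Section~\ref{sec:model} recalls the model. Section~\ref{sec:com} solves the benchmark. Section~\ref{sec:inc} contains the inequality and the main result. Section~\ref{sec:welfare} applies the inequality to viewer welfare, and Section~\ref{sec:conclusion} closes the note. All proofs are in the Appendix.

\section{Model}\label{sec:model}

\subsection{Environment}

There are $N>1$ categories. The platform observes each user's category.

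\paragraph{Content Production}
Category $i$ has a mass $\alpha_i>0$ of creators, and $\alpha\equiv\sum_i\alpha_i$. Ability $\theta$ has distribution $F_i$ with support $\Theta=[0,\hi\theta]$, continuous density $f_i$, and strictly increasing hazard rate. Effort $e\ge0$ produces observable quality $q=\theta e$. A creator who receives attention $X$ earns $u(X)-e$, where $u(0)=0$ and $u'>0$.

\paragraph{Content Consumption}
Category $j$ has a mass $\beta_j>0$ of viewers, and $\beta\equiv\sum_j\beta_j$. Value $v$ has distribution $G_j$ with support $V=[\lo v,\hi v]$, continuous density $g_j$, and increasing hazard rate. Every unit of attention costs the viewer $c>0$. It returns $vq$ when spent on own-category content of quality $q$, and nothing when spent on other content or on ads. The platform earns $z>0$ per unit spent on ads.

\paragraph{Virtual Types}
Let
\[
\Phi_i(\theta)\equiv\theta-\frac{1-F_i(\theta)}{f_i(\theta)},\qquad
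\Psi_j(v)\equiv v-\frac{1-G_j(v)}{g_j(v)}.
\]
Following CLP, assume $\psi_j\equiv\Psi_j(\lo v)>0$. Then $v\ge\Psi_j(v)\ge\psi_j$. The function $\Phi_i$ is continuous and strictly increasing on $(0,\hi\theta)$, and is negative near zero. It tends to $\hi\theta$ at the top, because the hazard rate is increasing and its integral diverges. Endpoint values are defined as limits, allowing $\Phi_i(0)=-\infty$. There are thus unique abilities $0<\theta_i^0<\theta_i^1<\hi\theta$ with
\[
\Phi_i(\theta_i^0)=0,\qquad \Phi_i(\theta_i^1)=\theta_i^0.
\]
I write $\E_i$ for the expectation over abilities or values in category $i$.

\subsection{Algorithm Design Problem}

An \emph{algorithm} consists of measurable efforts $e_i(\theta)\ge0$, ad loads $a_j(v)\ge0$, and probabilities $x_{ij}(\theta,v)\in[0,1]$ that creator $(\theta,i)$ is shown to viewer $(v,j)$. A creator's quality and exposure are
\[
q_i(\theta)=\theta e_i(\theta),\qquad X_i(\theta)=\sum_j\beta_j\int_V x_{ij}(\theta,v)\dd G_j(v).
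\]
The terms with $j\ne i$ make up his \emph{extended reach} $R_i(\theta)$. A viewer's own-category quality and her attention spent on content are
\[
Q_j(v)=\alpha_j\int_\Theta x_{jj}(\theta,v)q_j(\theta)\dd F_j(\theta),\qquad
H_j(v)=\sum_i\alpha_i\int_\Theta x_{ij}(\theta,v)\dd F_i(\theta)\le\alpha.
\]
The platform maximizes $\Pi=z\sum_j\beta_j\E_j[a_j]$. Individual rationality (IR) requires
\[
u(X_i(\theta))\ge e_i(\theta),\qquad vQ_j(v)\ge c\,[H_j(v)+a_j(v)].
\]
Incentive compatibility (IC) requires, for all types and reports,
\begin{align*}
\theta u(X_i(\theta))-q_i(\theta)&\ge\theta u(X_i(\theta'))-q_i(\theta'),\\
vQ_j(v)-c\,[H_j(v)+a_j(v)]&\ge vQ_j(v')-c\,[H_j(v')+a_j(v')].
\end{align*}
The first line is CLP's creator constraint multiplied by $\theta$. It holds automatically at $\theta=0$.

Every objective below will be bounded by a weighted surplus. For a weight function $\omega$ on $V$, define
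\[
S_i(\omega)\equiv\E_i\Big[q_i(\theta)\,\beta_i\int_V x_{ii}(\theta,v)\omega(v)\dd G_i(v)-cX_i(\theta)\Big].
\]
Exchanging the order of integration gives
\begin{equation}\label{eq:account}
\sum_j\beta_j\E_j[\omega_jQ_j-cH_j]=\sum_i\alpha_iS_i(\omega_i).
\end{equation}
Any exposure schedule $X_i:\Theta\to[0,\beta]$ can be delivered by the rule
\begin{equation}\label{eq:rule}
x_{ii}(\theta,v)=\one\Big\{X_i(\theta)>0,\ G_i(v)\ge1-\frac{X_i(\theta)}{\beta_i}\Big\},\quad
x_{ij}(\theta,v)=\frac{(X_i(\theta)-\beta_i)^+}{\beta-\beta_i}\quad(j\ne i).
\end{equation}
Under this rule, $R_i=(X_i-\beta_i)^+$.

\subsection{Model Discussion}

CLP take $c$ to be small. To make this explicit, let
\[
\kappa\equiv\inf_{0\le x<\beta}\frac{u(\beta)-u(x)}{\beta-x}.
\]
The ratio is positive and continuous and tends to $u'(\beta)>0$, so $\kappa>0$. Assume throughout that, for every $i$,
\begin{align}
c&<\theta_i^0\,\psi_i\,u(\beta_i),\tag{S1}\label{S1}\\
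c&<\theta_i^0\,\beta_i\,\lo v\,\kappa,\tag{S2}\label{S2}\\
c\alpha&<\theta_i^0\,\alpha_i\,\lo v\,u(\beta)\,[1-F_i(\theta_i^1)].\tag{S3}\label{S3}
\end{align}
The right-hand sides are positive and do not involve $c$, so all sufficiently small $c$ qualify.

Condition \eqref{S1} rules out partial audiences. CLP's corresponding bound is stricter, with $u(\beta_i/2)$ in place of $u(\beta_i)$. Condition \eqref{S2} locates the cutoffs. Condition \eqref{S3} keeps ad loads nonnegative. Indeed, if each category-$j$ creator with $\theta\ge\theta_j^1$ reaches all viewers and has quality at least $\theta_j^0u(\beta)$, then \eqref{S3} gives
\begin{equation}\label{eq:room}
\lo v\,Q_j(v)>c\alpha\ge cH_j(v)\quad\text{for all }v.
\end{equation}

\section{Complete Information}\label{sec:com}

\subsection{Simplifying the Design Problem}

Under complete information only IR constrains the platform. This problem, like the two that follow, reduces to choosing one number for each creator.

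\begin{lemma}[Pointwise Choice]\label{lem:choice}\ \\
Fix $i$ and a compact set $D\subseteq[0,\beta]$ containing $0$ and $\beta$. Let $M$ be continuous and nondecreasing on $D$, with $0<M(x)\le\hi vx$ for $x>0$ and $M(\beta)\ge\beta_i\lo v$. Let $\xi(t)$ be the largest maximizer of $tM(x)u(x)-cx$ over $D$. Then $\xi$ is nondecreasing and right-continuous, and
\[
\xi(t)=0\ \text{ for }t<\frac{c}{\hi vu(\beta)},\qquad \xi(t)=\beta\ \text{ for }t\ge\theta_i^0.
\]
The maximizer is unique for all but countably many $t$.
\end{lemma}

By convention, $\xi(-\infty)=0$. The \emph{cutoffs} of a nondecreasing schedule $X_i$ that reaches $\beta$ are
\[
\inf\{\theta:X_i(\theta)>0\}\ \le\ \inf\{\theta:X_i(\theta)>\beta_i\}\ \le\ \inf\{\theta:X_i(\theta)=\beta\}.
\]
They divide $\Theta$ into four possibly degenerate intervals. In the interiors of these intervals, exposure lies in $\{0\}$, $(0,\beta_i]$, $(\beta_i,\beta)$ and $\{\beta\}$, respectively.

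\subsection{Optimal Design under Complete Information}

Let $M_i(x)\equiv\beta_i\E_i[v\,\one\{G_i(v)\ge1-x/\beta_i\}]$. This is the total value of the top $\min\{x,\beta_i\}$ viewers in category $i$.

\begin{proposition}[Algorithm: Complete Information]\label{prop:com}\ \\
Let $X_i(\theta)$ be the largest maximizer of $\theta M_i(x)u(x)-cx$ over $[0,\beta]$. Rule \eqref{eq:rule}, efforts $e_i=u(X_i)$, and ad loads $a_j=vQ_j/c-H_j$ form an optimal algorithm. Each $X_i$ is nondecreasing, and its cutoffs satisfy
\[
0<\theta_i^l\le\theta_i^m\le\theta_i^h\le\theta_i^0<\hi\theta.
\]
\end{proposition}

This is CLP's Proposition~1. The bound $\theta_i^h\le\theta_i^0$ will give the comparison of cutoffs in the main result.

\section{Incomplete Information}\label{sec:inc}

\subsection{Simplifying the Design Problem}

Both IC constraints describe a buyer with linear utility. A creator buys $u(X_i)$ and pays with quality $q_i$. A viewer buys $Q_j$ and pays the attention cost $c(H_j+a_j)$. One lemma therefore covers both sides.

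\begin{lemma}[User IC]\label{lem:IC}\ \\
Let $t\in[\lo t,\hi t]$ be a user's type and $\varphi(t)$ the virtual type. For bounded measurable $y$, put
\[
Py(t)\equiv ty(t)-\int_{\lo t}^{t}y(r)\dd r.
\]
\begin{itemize}
\item[(i)] $\E[Py]=\E[\varphi y]$.
\item[(ii)] $ty(t)-p(t)\ge ty(t')-p(t')$ holds for all $t,t'$ if and only if $y$ is nondecreasing and $Py-p$ is constant. The constant is the payoff of type $\lo t$.
\end{itemize}
\end{lemma}

Since $q_i(0)=0$, creator IC says exactly that $X_i$ is nondecreasing and
\begin{equation}\label{eq:q}
q_i(\theta)=P[u(X_i)](\theta)=\int_0^\theta\big[u(X_i(\theta))-u(X_i(t))\big]\dd t.
\end{equation}
Taking $y\equiv1$ in part (i) shows that $\E_i[\Psi_i]=\lo v$.

The next lemma is the main step. Let $D_i\equiv\{0\}\cup[\beta_i,\beta]$.

\begin{lemma}[Surplus Bound]\label{lem:key}\ \\
Let $\omega\ge\psi_i$ be bounded and measurable, and put $B=\beta_i\E_i[\omega]$. Every algorithm that satisfies creator IC has
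\begin{equation}\label{eq:key}
S_i(\omega)\le\E_i\Big[\max_{x\in D_i}\big\{B\,\Phi_i(\theta)u(x)-cx\big\}\Big].
\end{equation}
Equality requires $X_i(\theta)$ to be a maximizer in $D_i$ for almost every $\theta$. Under rule \eqref{eq:rule}, this condition is also sufficient.
\end{lemma}

To see the idea, suppose that nobody below $\theta_i^0$ is shown. Then \eqref{eq:q} gives $q_i\ge\theta_i^0u(X_i)$. A creator with $X_i=\beta_i-s$ misses at least $s$ own-category viewers, which costs at least $\psi_is\,\theta_i^0u(X_i)$. His virtual surplus net of this loss is
\[
\big(B\Phi_i-\psi_i\theta_i^0s\big)\,u(X_i)-cX_i.
\]
If the coefficient is nonpositive, the expression is at most zero. If it is positive, we may replace $u(X_i)$ by $u(\beta_i)$. The loss then becomes $\psi_i\theta_i^0u(\beta_i)s$, which by \eqref{S1} covers the cost $cs$ of the missing attention.

\subsection{Optimal Design under Incomplete Information}

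\begin{proposition}[Algorithm: Incomplete Information]\label{prop:inc}\ \\
Let $X_i(\theta)$ be the largest maximizer of $\beta_i\lo v\,\Phi_i(\theta)u(x)-cx$ over $D_i$. Then $X_i$ is nondecreasing and right-continuous. An optimal algorithm consists of rule \eqref{eq:rule}, so that $R_i=(X_i-\beta_i)^+$, together with
\[
e_i(\theta)=\int_{(0,\theta]}\frac{t}{\theta}\dd u(X_i(t)),\qquad e_i(0)=0,\qquad a_j=\frac{\lo v\,Q_j}{c}-H_j.
\]
The cutoffs of $X_i$ satisfy $\theta_i^0<\theta_i^L\le\theta_i^M\le\theta_i^H<\hi\theta$, and
\[
X_i(\theta)\ \begin{cases}
=0&\text{if }\theta<\theta_i^L,\\
=\beta_i&\text{if }\theta_i^L\le\theta<\theta_i^M,\\
\in(\beta_i,\beta)&\text{if }\theta_i^M<\theta<\theta_i^H,\\
=\beta&\text{if }\theta\ge\theta_i^H.
\end{cases}
\]
Moreover, $\theta_i^L>\theta_i^l$, $\theta_i^M>\theta_i^m$ and $\theta_i^H>\theta_i^h$. Every optimal algorithm has exposure $X_i$ almost everywhere.
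\end{proposition}

This statement contains CLP's Proposition~2, including its convention that ties go to the greatest exposure. CLP additionally assume that, on $(0,\beta_i/2]$, the ratio $u(X)/X$ is decreasing and
\[
u(X)\,\E_i\big[\Psi_i(v)\mid G_i(v)\ge1-X/\beta_i\big]
\]
is strictly increasing. Neither assumption is made here. For example, the result now covers $u(X)=X+X^2$, where creators have increasing returns to exposure.

\section{Viewer Welfare Maximization}\label{sec:welfare}

CLP also consider a planner who shows no ads and maximizes $\sum_j\beta_j\E_j[vQ_j-cH_j]$ subject to IC and IR. Lemma~\ref{lem:key} applies with actual values as weights.

\begin{proposition}[Viewer-Optimal: Private Information]\label{prop:welfare}\ \\
Let $X_i(\theta)$ be the largest maximizer of $\beta_i\E_i[v]\,\Phi_i(\theta)u(x)-cx$ over $D_i$. Rule \eqref{eq:rule} and the effort formula of Proposition~\ref{prop:inc} solve the planner's problem. Exposure is nondecreasing and has the same four-interval form, with cutoffs in $(\theta_i^0,\hi\theta)$.
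\end{proposition}

This recovers CLP's Proposition~6 without its assumptions that $u'$ is continuous and that $u(x)/x$ is nonincreasing near zero.

\section{Conclusion}\label{sec:conclusion}

When attention is cheap, a partial audience is dominated in virtual surplus by either an empty audience or a full one. This reduces the two-sided design problem to a scalar maximization for each creator, whatever the curvature of $u$. The note does not revisit CLP's results on implementation or on payments to creators. Like the original theorem, it does not cover large attention costs, at which the nonnegativity of ad loads may bind.

\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:choice}]
The function $h=Mu$ is continuous and strictly increasing on $D$. Let $x$ and $x'$ be maximizers at $t<t'$. Adding the two optimality inequalities gives $(t'-t)(h(x')-h(x))\ge0$, so $x\le x'$. Hence $\xi$ is nondecreasing, and it jumps at every $t$ with several maximizers. There are at most countably many such $t$. By continuity, $\xi(t+)$ is a maximizer at $t$, so $\xi(t+)=\xi(t)$.

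Since $h(x)\le\hi vu(\beta)x$, every $x>0$ has negative value when $t<c/(\hi vu(\beta))$. When $t\ge\theta_i^0$, condition \eqref{S2} gives
\[
t\,[h(\beta)-h(x)]\ge\theta_i^0M(\beta)[u(\beta)-u(x)]\ge\theta_i^0\beta_i\lo v\kappa\,(\beta-x)\ge c(\beta-x),
\]
so $\xi(t)=\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:com}]
In any feasible algorithm, IR gives $ca_j\le vQ_j-cH_j$ and $q_i\le\theta u(X_i)$. A creator's own-category audience has mass at most $\min\{X_i,\beta_i\}$, so its total value is at most $M_i(X_i)$. By \eqref{eq:account} with $\omega_i(v)=v$,
\[
\frac cz\,\Pi\le\sum_i\alpha_i\E_i\Big[\max_{x\in[0,\beta]}\{\theta M_i(x)u(x)-cx\}\Big].
\]
The stated algorithm turns each of these inequalities into an equality. Lemma~\ref{lem:choice}, with $M=M_i$ and $D=[0,\beta]$, gives monotonicity and the bounds on the cutoffs. It also shows that creators with $\theta\ge\theta_i^0$ reach all viewers, with quality $\theta u(\beta)$. Thus \eqref{eq:room} holds and $a_j\ge0$.
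\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:IC}]
(i) If $t$ has distribution $F$, Fubini's theorem gives $\E\big[\int_{\lo t}^ty(r)\dd r\big]=\int_{\lo t}^{\hi t}(1-F(r))y(r)\dd r=\E[(t-\varphi)y]$.

(ii) Let $W(t)=ty(t)-p(t)$. The inequalities read $W(t)\ge W(t')+(t-t')y(t')$. They make $W$ convex with bounded subgradient $y$, so $y$ is nondecreasing and $W(t)=W(\lo t)+\int_{\lo t}^ty$. Conversely, these two properties imply the inequalities. The integral formula is the same as $Py-p=W(\lo t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Drop the subscript $i$, except on $\beta_i$, $D_i$ and $x_{ii}$. Let $s=(\beta_i-X)^+$. A creator misses a mass of at least $s$ own-category viewers, each of weight at least $\psi$. Therefore
\[
\beta_i\int_Vx_{ii}\,\omega\dd G\le L\equiv B-\psi s,\qquad\text{and so}\qquad S(\omega)\le\E[Lq-cX].
\]
The function $L$ is nondecreasing in $\theta$ because $X$ is. It is nonnegative because $B\ge\psi\beta_i$.

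Write $u(X)=y_0+y_1$, where $y_0=u(X)\one\{\theta\le\theta^0\}$ and $y_1=u(X)\one\{\theta>\theta^0\}$. Then $q=Py_0+Py_1$. From $Py(\theta)=\int_0^\theta[y(\theta)-y(t)]\dd t$ we read off
\[
Py_0\ge0\ \text{ on }[0,\theta^0],\qquad Py_0\le0\ \text{ on }(\theta^0,\hi\theta],\qquad Py_1\ge\theta^0y_1.
\]
The first two facts and the monotonicity of $L$ give $L\,Py_0\le L(\theta^0)\,Py_0$. With the third,
\[
Lq\le L(\theta^0)\,Py_0+B\,Py_1-\psi\theta^0s\,y_1.
\]
Take expectations using Lemma~\ref{lem:IC}(i). Since $\E[Py_0]=\E[\Phi y_0]\le0$,
\begin{equation}\label{eq:net}
S(\omega)\le\E\big[(B\Phi-\psi\theta^0s)\,y_1-cX\big].
\end{equation}

Now fix $\theta$. If $B\Phi\le\psi\theta^0s$, the integrand in \eqref{eq:net} is at most $-cX\le0$, and $0$ is the value of $x=0$ in \eqref{eq:key}. Otherwise take $x=X+s\in[\beta_i,\beta]$. Since $y_1\le u(x)$, the integrand is at most
\[
(B\Phi-\psi\theta^0s)\,u(x)-cX=B\Phi u(x)-cx-s\,[\psi\theta^0u(x)-c]\le B\Phi u(x)-cx,
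\]
where the bracket is positive by \eqref{S1}. This proves \eqref{eq:key}.

Equality forces, almost everywhere, $X=0$ in the first case and $s=0$ in the second. So $X$ equals the comparison point $x\in D_i$, which must attain the maximum. Conversely, suppose that $X$ is a maximizer almost everywhere and that \eqref{eq:rule} holds. Creators with $X=0$ have $q=0$ by \eqref{eq:q}, and those with $X\ge\beta_i$ reach their whole category. Hence $S(\omega)=\E[Bq-cX]=\E[B\Phi u(X)-cX]$, which is the bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inc}]
In any feasible algorithm, viewer IC and IR give $c(H_j+a_j)\le PQ_j$, by Lemma~\ref{lem:IC}(ii). Lemma~\ref{lem:IC}(i), identity \eqref{eq:account} and Lemma~\ref{lem:key} then yield
\begin{equation}\label{eq:chain}
\frac cz\,\Pi\le\sum_j\beta_j\E_j[\Psi_jQ_j-cH_j]\le\sum_i\alpha_i\E_i\Big[\max_{x\in D_i}\{\beta_i\lo v\,\Phi_i(\theta)u(x)-cx\}\Big].
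\end{equation}

Consider the stated algorithm. It has $X_i=\xi\circ\Phi_i$, where $\xi$ is given by Lemma~\ref{lem:choice} with $M\equiv\beta_i\lo v$ and $D=D_i$. So $X_i$ is nondecreasing and right-continuous, vanishes on a neighborhood of $[0,\theta_i^0]$, and equals $\beta$ on $[\theta_i^1,\hi\theta]$. This gives the four intervals and $\theta_i^0<\theta_i^L\le\theta_i^M\le\theta_i^H\le\theta_i^1$. The three strict comparisons follow because all cutoffs in Proposition~\ref{prop:com} are at most $\theta_i^0$.

Integration by parts turns the effort formula into \eqref{eq:q}, so creator IC holds. Formula \eqref{eq:q} also gives $\theta_i^0u(X_i)\le q_i\le\theta u(X_i)$. The upper bound is creator IR. The lower bound gives $e_i\ge0$ and \eqref{eq:room}, hence $a_j\ge0$. Because $X_i$ takes values in $D_i$, rule \eqref{eq:rule} does not depend on $v$. All viewers in category $j$ therefore receive the same bundle and earn $(v-\lo v)Q_j\ge0$, so viewer IC and IR hold.

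For this algorithm, the first inequality in \eqref{eq:chain} is tight because $Q_j$ is constant and $\E_j[\Psi_j]=\lo v$. The second is tight by Lemma~\ref{lem:key}. The algorithm is thus optimal. Any other optimum must also make \eqref{eq:key} an equality in every category. Its exposure is then a pointwise maximizer almost everywhere, and equals $X_i$ almost everywhere by Lemma~\ref{lem:choice}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:welfare}]
By \eqref{eq:account}, the planner's objective is $\sum_i\alpha_iS_i(\omega)$ with $\omega(v)=v\ge\psi_i$. Apply Lemma~\ref{lem:choice} with $M\equiv\beta_i\E_i[v]$ and $D=D_i$. The shape of $X_i$, the creator constraints and \eqref{eq:room} then follow exactly as in the preceding proof. Viewers in a category again receive a common bundle, which gives viewer IC, and \eqref{eq:room} gives viewer IR. The allocation attains the bound in Lemma~\ref{lem:key} and is therefore optimal.
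\end{proof}

\end{document}
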